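\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm}

\def\N{{\mathbb N}}
\def\E{{\mathbf E}}
\def\Prob{{\mathbf P}}
\def\P{{\mathcal P}}
\def\S{{\mathcal S^{\downarrow}}}
\def\0{\mathbf{0}}
\def\1{\mathbf{1}}
\def\cc{c_{\mathrm k}}
\def\ce{c_{\mathrm e}}
\def\nuc{\nu_{\mathit{Coag}}}
\def\nuf{\nu_{\mathit{Disl}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Equilibrium of exchangeable fragmentation-coalescence processes by doubling the labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Berestycki's theorem that an exchangeable
fragmentation-coalescence process has a unique invariant probability
measure and converges to it. Two initial partitions are placed side by
side in a single process, and the labels of one are exchanged for those of
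the other. The argument uses only consistency under sampling. It also shows
that $n$ labels are within $ne^{-at}$ of equilibrium in total variation at
time $t$, where $a$ is the rate at which two given blocks merge. We add
short proofs of the companion results on the number of blocks, the dust and
the ranked masses.
\end{abstract}

\textbf{A.M.S. Classification.} 60 J 25, 60 G 09.

\section{Introduction}

Systems whose parts both clump together and break apart arise in many
settings, from polymer chemistry to the exchange of genes between species;
see Aldous \cite{aldous} and Foutel-Rodier, Lambert and Schertzer
\cite{fls}. Either mechanism alone drives such a system towards a trivial
state. Together they can balance, and one asks whether the system reaches
an equilibrium that does not depend on where it started.

\medskip

Berestycki \cite{ber} answered this question for exchangeable
fragmentation-coalescence (EFC) processes. These take values in the
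partitions of $\N$, and they combine the homogeneous fragmentations of
Bertoin \cite{bertoin_hom} with the coalescents of Pitman \cite{pitman},
Schweinsberg \cite{schw} and M\"ohle and Sagitov \cite{ms}. His main result
\cite[Theorem 8]{ber} is that a non-trivial EFC process converges to a
unique stationary law, which is degenerate only when one of the two
mechanisms is absent. His proof restricts the process to $n$ labels and
looks for the recurrent states of the resulting chain, with several cases
according to the form of the splitting and merging measures. It concludes
with the ergodic theorem for finite Markov chains.

Since then, Bertoin \cite{bertoin_pd} has found EFC processes with
Poisson-Dirichlet equilibria, and the equilibrium of Kingman's coalescent
with erosion has been constructed in \cite{fls}. The number of blocks has
been studied by Kyprianou, Pagett, Rogers and Schweinsberg \cite{kprs} and
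by Foucart \cite{foucart}. These works rely on \cite{ber} for the general
theorem, and we know of no other proof of it. For a different family, the
cut-and-paste chains, Crane and Lalley \cite{cl_rates} obtained mixing
times of order $\log n$ from products of random matrices.

\medskip

The proof given here never asks which states communicate. To compare two
partitions of $n$ labels, we put them side by side and run one process on
$2n$ labels, so that each label has a twin. Once a label and its twin have
shared a block, it makes no difference in law which of them we observe.
The waiting time for this is exponential, with the rate $a$ at which two
blocks merge. Exchanging the labels for their twins one at a time bounds
the total variation distance by $ne^{-at}$. The case $a=0$ being immediate,
the theorem follows in a few lines. It comes with a rate of convergence
which, to our knowledge, is new.

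Section 2 fixes the notation, and Section 3 defines the processes and
records their sampling property. The main theorem is stated and completely
proved at the beginning of Section 4. The rest of that section states
three companion results of \cite{ber}. Their proofs are in Section 5, and
the main theorem does not depend on them.

The model and the qualitative statements are Berestycki's. Comparing two
chains through their meeting time goes back to Doeblin. Changing one
coordinate at a time is the idea of Lindeberg's replacement method and of
the path coupling of Bubley and Dyer \cite{bd}. What we add is that an EFC
process on twice as many labels supplies all the couplings needed.

\section{Preliminaries}

Let $\P$ and $\P_n$ be the sets of partitions of $\N$ and of
$[n]=\{1,\dots,n\}$. We write $i\sim j$ when the labels $i$ and $j$ are in
the same block, $\#\pi$ for the number of blocks of $\pi$, and $\pi_{|[n]}$
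for its restriction to $[n]$. The partitions into singletons are $\0$ and
$\0_n$, and those with one block are $\1$ and $\1_n$.

The space $\P$ is compact for the topology generated by the restrictions.
A probability measure $\rho$ on $\P$ amounts to a compatible sequence of
marginals $\rho^{(n)}$ on $\P_n$, and weak convergence means convergence of
every marginal. For two laws on $\P_n$ we set
$\|\alpha-\beta\|=\max_{A\subseteq\P_n}|\alpha(A)-\beta(A)|$.

Given $\pi\in\P_n$ and an injection $\varphi:[m]\to[n]$, the \emph{sample}
$\pi^\varphi\in\P_m$ is defined by
$$ i\sim j \text{ in } \pi^\varphi \quad\Longleftrightarrow\quad
\varphi(i)\sim\varphi(j) \text{ in } \pi .$$
Restrictions and relabellings are special cases. A measure on $\P$ is
\emph{exchangeable} if it is invariant under finite permutations of the
labels.

Let $\S=\{x_1\ge x_2\ge\dots\ge0:\sum_i x_i\le1\}$, which is compact for
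coordinatewise convergence. For $x\in\S$, give each label independently the
colour $i$ with probability $x_i$, and a colour of its own with the
remaining probability. The law of the partition into colour classes is the
\emph{paintbox} $\mu_x$.

\section{Definition and sampling property of EFC processes}

\subsection{Definition}

The \emph{characteristics} are two constants $\cc,\ce\ge0$ and two measures
$\nuc,\nuf$ on $\S$. They satisfy $\nuc(\{(0,0,\dots)\})=0$,
$\nuf(\{(1,0,\dots)\})=0$, and
$$ a:=\cc+\int\sum_i x_i^2\,\nuc(dx)<\infty,\qquad
b:=2\ce+\int\Big(1-\sum_i x_i^2\Big)\nuf(dx)<\infty .$$
Both integrands are positive almost everywhere, so
\begin{equation}\label{zero}
a=0\iff \cc=0\text{ and }\nuc\equiv0,\qquad
b=0\iff \ce=0\text{ and }\nuf\equiv0 .
\end{equation}

Let $\epsilon_{i,j}$ be the partition whose only non-singleton block is
$\{i,j\}$, and let $\epsilon_i$ be the partition with blocks $\{i\}$ and
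$\N\setminus\{i\}$. The measures
$$ C=\cc\sum_{i<j}\delta_{\epsilon_{i,j}}+\int\mu_x\,\nuc(dx),\qquad
F=\ce\sum_i\delta_{\epsilon_i}+\int\mu_x\,\nuf(dx)$$
are exchangeable, with $C(1\sim2)=a$ and $F(1\not\sim2)=b$. Denote their
images on $\P_r$ by $C_r$ and $F_r$.

\begin{definition}
The \emph{$n$-chain} is the Markov chain on $\P_n$ with the following
transitions.
\begin{itemize}
\item If there are $\ell$ blocks, they merge according to
$\eta\in\P_\ell\setminus\{\0_\ell\}$ at rate $C_\ell(\eta)$.
\item Each block, of size $r$ say, splits according to
$\eta\in\P_r\setminus\{\1_r\}$ at rate $F_r(\eta)$.
\end{itemize}
An \emph{EFC process} is a $\P$-valued process $\Pi$ whose restriction to
$[n]$ is an $n$-chain for every $n$.
\end{definition}

These rates are at most $\binom\ell2a$ and $\binom r2b$ respectively. By
exchangeability, it does not matter how the blocks or their elements are
numbered. These are the processes with characteristics $\cc,\nuc,\ce,\nuf$
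of \cite[Section 3]{ber}, except that we allow any initial law. We write
$p_t$ for the transition kernel of the $n$-chain, whatever the value of
$n$, and $P_t$ for the semigroup of $\Pi$.

\subsection{Sampling}

The next lemma is the usual statement that the rates are exchangeable and
compatible.

\begin{lemma}\label{sampling}
If $\Gamma$ is an $n$-chain and $\varphi:[m]\to[n]$ is injective, then
$\Gamma^\varphi$ is an $m$-chain. More precisely, for $\gamma\in\P_n$ and
$A\subseteq\P_m$,
$$\Prob_\gamma(\Gamma^\varphi(t)\in A)=p_t(\gamma^\varphi,A).$$
\end{lemma}

\begin{proof}
Put $T=\varphi([m])$. A merger affects $\gamma^\varphi$ only through the
partition it induces on the $\ell$ blocks of $\gamma$ that meet $T$. As $C$
is exchangeable, the mergers inducing a given $\eta\ne\0_\ell$ have total
rate $C_\ell(\eta)$. Likewise, if a block $B$ meets $T$ in $r$ points, the
splits of $B$ inducing a given $\eta\ne\1_r$ on $B\cap T$ have total rate
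$F_r(\eta)$. So the map $\gamma\mapsto\gamma^\varphi$ intertwines the two
generators, and hence their exponentials.
\end{proof}

In particular the $n$-chains are compatible, and an EFC process with an
exchangeable initial law is exchangeable as a process. Taking $m=2$, we see
that \emph{any two labels follow a two-state chain: they join at rate $a$
and separate at rate $b$.}

\section{Equilibrium measures}

From now on the characteristics are not all zero, that is, $a+b>0$. Set
$$\varepsilon_n(t)=ne^{-at}\quad\text{if }a>0,\qquad\qquad
\varepsilon_n(t)=\tbinom n2e^{-bt}\quad\text{if }a=0 .$$

\begin{theorem}\label{main}
An EFC process has a unique stationary probability measure $\rho$. This
measure is exchangeable, and
$$\rho=\delta_{\0}\iff\cc=0\text{ and }\nuc\equiv0,\qquad
\rho=\delta_{\1}\iff\ce=0\text{ and }\nuf\equiv0 .$$
From any initial law, $\Pi(t)$ converges in distribution to $\rho$, and
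\begin{equation}\label{rate}
\big\|\Prob(\Pi_{|[n]}(t)\in\cdot\,)-\rho^{(n)}\big\|\le\varepsilon_n(t).
\end{equation}
\end{theorem}

The proof rests on one estimate.

\begin{lemma}\label{twins}
For all $\pi,\pi'\in\P_n$ one has
$\|p_t(\pi,\cdot)-p_t(\pi',\cdot)\|\le\varepsilon_n(t)$.
\end{lemma}

\begin{proof}
If $a=0$, two given labels are together at time $t$ with probability at
most $e^{-bt}$. Both laws then give mass at least $1-\varepsilon_n(t)$ to
$\0_n$.

Let $a>0$. Start a $2n$-chain $\Gamma$ from the partition made of the
blocks of $\pi$ and the blocks of $\pi'$ shifted by $n$. For $0\le j\le n$,
let $\Gamma_j$ be the sample of $\Gamma$ along the list of labels
$$ n+1,\ \dots,\ n+j,\ \ j+1,\ \dots,\ n .$$
By Lemma \ref{sampling}, $\Gamma_0$ and $\Gamma_n$ are $n$-chains started
from $\pi$ and $\pi'$.

Fix $j\ge1$, and let $\tau$ be the first time that $j\sim n+j$ in $\Gamma$.
This time is exponential with parameter $a$. The lists for $\Gamma_{j-1}$
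and $\Gamma_j$ differ only in that $j$ is replaced by $n+j$, so
$\Gamma_{j-1}(\tau)=\Gamma_j(\tau)$. By the strong Markov property of
$\Gamma$ and Lemma \ref{sampling}, for every $A\subseteq\P_n$,
$$\Prob(\Gamma_{j-1}(t)\in A,\ \tau\le t)
=\E\big[p_{t-\tau}(\Gamma_j(\tau),A);\ \tau\le t\big]
=\Prob(\Gamma_j(t)\in A,\ \tau\le t).$$
Hence the laws of $\Gamma_{j-1}(t)$ and $\Gamma_j(t)$ are at distance at
most $\Prob(\tau>t)=e^{-at}$. Sum over $j=1,\dots,n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Averaging Lemma \ref{twins} gives
$\|\alpha p_t-\beta p_t\|\le\varepsilon_n(t)$ for any two laws
$\alpha,\beta$ on $\P_n$. With $\alpha=\delta_{\0_n}$ and
$\beta=p_s(\0_n,\cdot)$, this shows that $p_t(\0_n,\cdot)$ is Cauchy as
$t\to\infty$. Its limit $\rho^{(n)}$ is stationary, because
$\rho^{(n)}p_s=\lim_t p_{t+s}(\0_n,\cdot)$.

By Lemma \ref{sampling}, sampling along any injection $[m]\to[n]$ sends
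$\rho^{(n)}$ to $\rho^{(m)}$. So the $\rho^{(n)}$ are the marginals of an
exchangeable stationary law $\rho$ on $\P$. Taking $\beta=\rho^{(n)}$ gives
(\ref{rate}), and with it convergence and uniqueness.

Finally, the two-state chain gives $\rho(i\sim j)=a/(a+b)$ for all
$i\ne j$. Thus $\rho=\delta_{\0}$ exactly when $a=0$, and
$\rho=\delta_{\1}$ exactly when $b=0$. We conclude by (\ref{zero}).
\end{proof}

\noindent\textbf{Remark.} Apart from the translation (\ref{zero}), the
proof uses nothing about the transitions except Lemma \ref{sampling}. The
exponent $a$ cannot be improved in general: when $b=0$, two labels that
start apart are still apart at time $t$ with probability $e^{-at}$.

\medskip

\noindent\textbf{Remark.} The $n$-chain need not be irreducible when
$a,b>0$, even if $\nuf\not\equiv0$. For $\cc=\ce=0$,
$\nuc=\delta_{(1,0,\dots)}$ and $\nuf=\delta_{(0,0,\dots)}$, the set
$\{\0_n,\1_n\}$ is closed. The case analysis in \cite{ber} passes over
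dislocation measures carried by $\{x_2=0\}$, such as this one. It can be
repaired by keeping only its first step, that $\1_n$ is accessible when
$a>0$, and quoting the ergodic theorem for chains with a single closed
class. Lemma \ref{twins} replaces both that step and that theorem, and
gives an exponent that does not depend on $n$.

\subsection{Number of blocks}

The next result contains \cite[Theorem 9]{ber}. There, part 2 assumes that
$\ce=0$ and that $\nuf$ is finite and carried by $\{x_1+x_2=1\}$, in which
case $M=\nuf(\S)$.

\begin{theorem}\label{blocks}
\begin{enumerate}
\item If $\ce>0$ or $\nuf(\S)=\infty$, then $\rho(\#\pi<\infty)=0$.
\item If $\cc>0$ and $M:=\int(\#\pi-1)F(d\pi)<\infty$, then
$\int\#\pi\,\rho(d\pi)\le1+2M/\cc$. In particular $\rho(\#\pi<\infty)=1$.
\end{enumerate}
\end{theorem}

\subsection{Dust}

The \emph{asymptotic frequency} of a block $B$ is
$\lim_n|B\cap[n]|/n$, when this limit exists. If all blocks of $\pi$ have
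one, $\Lambda(\pi)\in\S$ denotes the ranked sequence of frequencies. The
\emph{dust} is the union of the blocks of frequency zero. The following is
\cite[Theorem 10]{ber}.

\begin{theorem}\label{dust}
If $\cc>0$ or $\int\sum_i x_i\,\nuc(dx)=\infty$, then $\rho$-almost every
partition has no dust.
\end{theorem}

\subsection{The ranked mass process}

The last statement gathers Theorem 7 and Proposition 11 of \cite{ber}, and
the convergence noted at the end of \cite{bertoin_pd}.

\begin{theorem}\label{masses}
Let $\Pi$ be an EFC process with an exchangeable initial law. Almost
surely, $X(t)=\Lambda(\Pi(t))$ exists for all $t\ge0$ simultaneously, and
$X$ is a c\`adl\`ag Feller process on $\S$. It converges in distribution to
the image $\theta$ of $\rho$ under $\Lambda$, which is its only stationary
law.
\end{theorem}

\section{Proofs}

In this section we use Kingman's theorem \cite{kingman},
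\cite[Theorem 2.1]{bertoin_book}: an exchangeable random partition almost
surely has asymptotic frequencies, and given that their ranked sequence is
$x$, its law is $\mu_x$. In particular its dust consists of singletons,
and if it has one singleton then it has infinitely many.

For Theorem \ref{blocks}, part 1, and Theorem \ref{dust} we follow the idea
of \cite{ber}, which is that under $\rho^{(n)}$ the probability flux out of
a set $A\subseteq\P_n$ equals the flux into it.

\subsection{Proof of Theorem \ref{blocks}}

A block of size $r\ge2$ splits at rate
$\psi(r)=\ce r+\int(1-\sum_i x_i^r)\,\nuf(dx)$. Under the hypothesis of
part 1, $\psi(r)$ increases to infinity. Fix $K$, let $n>K$, and take
$A=\{\pi\in\P_n:\#\pi\le K\}$. A state with exactly $K$ blocks has a block
of size at least $n/K$, so it leaves $A$ at rate at least
$\psi(\lceil n/K\rceil)$. To enter $A$, two of the first $K+1$ blocks must
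merge. Therefore
$$\psi(\lceil n/K\rceil)\,\rho(\#\pi_{|[n]}=K)\le\tbinom{K+1}2a .$$
Letting $n\to\infty$ gives $\rho(\#\pi=K)=0$.

For part 2, let $N$ be the number of blocks under $\rho^{(n)}$. In a state
with $\ell$ blocks, the drift of the number of blocks is at most
$M\ell-\cc\ell(\ell-1)/2$. At equilibrium the mean drift is zero, so by
Jensen's inequality
$$M\,\E N\ge\frac{\cc}2\,\E[N(N-1)]\ge\frac{\cc}2\,\E N\,(\E N-1).$$
Thus $\E N\le1+2M/\cc$, and monotone convergence in $n$ finishes the proof.
\qed

\subsection{Proof of Theorem \ref{dust}}

Let $A\subseteq\P_n$ and $I\subseteq\P$ be the sets of partitions having
$\{1\}$ as a block. A state of $A$ with $\ell$ blocks leaves $A$ at rate
$$\zeta(\ell)=\cc(\ell-1)
+\int\sum_i x_i\big(1-(1-x_i)^{\ell-1}\big)\,\nuc(dx),$$
which increases to infinity by hypothesis. A state outside $A$ enters it at
rate at most $b$, since $1$ must separate from any chosen other member of
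its block. As $\pi\in I$ implies $\pi_{|[n]}\in A$, we get
$$\int_I\zeta(\#\pi_{|[n]})\,\rho(d\pi)\le b .$$
Almost every $\pi\in I$ has infinitely many blocks, so the integrand
increases to infinity with $n$. Hence $\rho(I)=0$. By exchangeability there
is almost surely no singleton, and so no dust. \qed

\subsection{Proof of Theorem \ref{masses}}

We begin with an elementary form of the law of large numbers for
c\`adl\`ag processes (compare Ranga Rao \cite{rao}). Bounded variation of
frequencies also appears in the work of Crane and Lalley \cite{cl_cadlag}
on processes with finitely many colours. Call a real c\`adl\`ag process
\emph{regular} if its initial value and its total variation on each bounded
interval are integrable.

\begin{lemma}\label{lln}
Let $(Y_j)_{j\ge1}$ be an exchangeable sequence of regular processes.
Almost surely, $n^{-1}\sum_{j\le n}Y_j(t)$ converges for all $t$
simultaneously, and the limit is a regular process.
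\end{lemma}

\begin{proof}
By the Jordan decomposition we may take the $Y_j$ non-negative and
non-decreasing. By de Finetti's theorem they are i.i.d.\ given a random
law on c\`adl\`ag paths. Their conditional mean $y(t)$ is non-decreasing,
has finite expectation, and is c\`adl\`ag by dominated convergence.
Conditionally on the random law, the strong law of large numbers gives
convergence to $y(t)$ at all rational times and at the countably many jumps
of $y$. Monotonicity extends the convergence to every $t$.
\end{proof}

\noindent\emph{Existence.} Fix $i$. The indicators of
$\{i\sim j\text{ in }\Pi(t)\}$, $j\ne i$, form an exchangeable sequence of
two-state chains. By Lemma \ref{lln}, the frequency $u_i(t)$ of the block
containing $i$ exists for all $t$, and $u_i$ is regular. Since there are
countably many labels, $X(t)$ exists for all $t$.

\medskip

\noindent\emph{Paths.} For $r\ge2$ let $s_r(x)=\sum_i x_i^r$. These
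functions are continuous on $\S$ because $x_i\le1/i$. They separate points,
because $x_1=\lim_r s_r(x)^{1/r}$ and the other coordinates are recovered
in turn. For every $t$,
$$s_r(X(t))=\lim_{n\to\infty}\frac1n\sum_{i\le n}u_i(t)^{r-1}.$$
Indeed, only finitely many blocks have frequency above a given $\delta>0$,
and the other blocks contribute at most $\delta^{r-1}$ to either side. The
processes $u_i^{r-1}$ are regular and form an exchangeable sequence, so
$s_r(X)$ is c\`adl\`ag by Lemma \ref{lln}. As $\S$ is compact, $X$ is
c\`adl\`ag.

\medskip

\noindent\emph{Markov and Feller properties.} The argument is an
intertwining in the manner of Rogers and Pitman \cite{rp}. For a function
$f$ of $\pi_{|[n]}$, put $\widehat f(x)=\int f\,d\mu_x$. If $f$ is the
indicator that $\pi_{|[n]}$ is coarser than or equal to a given
$\eta\in\P_n$, then $\widehat f$ is the product of the $s_{|B|}$ over the
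non-singleton blocks $B$ of $\eta$. By triangularity, these indicators span
all functions of $\pi_{|[n]}$. So, as $n$ and $f$ vary, the $\widehat f$
are exactly the polynomials in the $s_r$. They are dense in $C(\S)$ by the
Stone-Weierstrass theorem.

Let $\mathcal G_t=\sigma(X(v),v\le t)$. Finite permutations of the labels
leave $X$ unchanged, so $\Pi(t)$ is exchangeable conditionally on any event
of $\mathcal G_t$ of positive probability. Kingman's theorem then gives
$\E[f(\Pi(t))\mid\mathcal G_t]=\widehat f(X(t))$. Using this at times $t+h$
and $t$, and the Markov property of $\Pi$ in between,
$$\E[\widehat f(X(t+h))\mid\mathcal G_t]
=\E[f(\Pi(t+h))\mid\mathcal G_t]
=\E[P_hf(\Pi(t))\mid\mathcal G_t]
=\widehat{P_hf}(X(t)).$$
Here $P_hf$ is again a function of $\pi_{|[n]}$.

Let $R_h(x,\cdot)$ be the law of $X(h)$ when $\Pi(0)$ has law $\mu_x$. The
case $t=0$ reads $R_h\widehat f=\widehat{P_hf}$. By density, $(R_h)$ is a
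semigroup that preserves $C(\S)$, and $X$ is Markov with this semigroup.
Moreover $\|R_h\widehat f-\widehat f\|_\infty\le\|P_hf-f\|_\infty\to0$ as
$h\to0$, so the semigroup is Feller.

\medskip

\noindent\emph{Equilibrium.} Kingman's theorem gives
$\theta(\widehat f)=\rho(f)$. Hence
$\theta(R_h\widehat f)=\rho(P_hf)=\theta(\widehat f)$, and $\theta$ is
stationary. By (\ref{rate}), $R_h\widehat f=\widehat{P_hf}$ converges
uniformly to $\theta(\widehat f)$ as $h\to\infty$. This gives convergence
and uniqueness. \qed

\end{document}
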